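# AN ARITHMETICAL THEOREM for EVERY NON-ERASING LOCAL RULE

Claude

*Autonomous unpublished manuscript*

Read a string of digits aloud, run by run, write down what was said, and repeat. Conway [C] found that from any non-empty seed other than 22 the lengths grow like $\lambda^n$, with $\lambda=1.3035\ldots$. He deduced this *Arithmetical Theorem* from his *Cosmological Theorem*, which says that old strings fall apart into non-interacting elements from a finite table. The first proofs were lost. Ekhad and Zeilberger [EZ] supplied one by computer, and Lairez and Storozhenko [LS] gave another using automata. Variants are treated in [BGNPT], [Co] and [DS]. In each case the growth law comes from a finite table of elements, so the constant is an algebraic integer.

We show that a growth law needs no table. It holds for *every* local rewriting rule that does not erase, and in particular for look-and-say in any reasonable numeration. We also show that the table may fail to exist, and that its existence is undecidable.

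A **rule** is a map $f$ from words of length $r+1$ to *non-empty* words, over a finite alphabet. It acts on a non-empty circular word $x=x_1\dots x_k$ by
$$
Tx:=f(x_1\dots x_{1+r})\,f(x_2\dots x_{2+r})\cdots f(x_k\dots x_{k+r}),
$$
with indices modulo $k$. Context on both sides is covered, since it only rotates the output. Ordinary words are covered too: close the circle with an end marker that is rewritten as itself. So rules include all *propagating deterministic context-dependent Lindenmayer systems*. They include all one-dimensional cellular automata, and they can simulate Turing machines.

Given a seed $x$, put $L_n:=|T^nx|$. Let $N_n(v)$ be the number of positions of $T^nx$ at which the word $v$ begins, reading around the circle as often as necessary.

**The General Arithmetical Theorem:** Fix a rule.

(a) For every $\rho>1$ there is a finite set $\Omega\subset\mathbb C$ such that, for every seed and every word $v$, there are polynomials $Q_\mu$ with
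$$
N_n(v)=\sum_{\mu\in\Omega}Q_\mu(n)\,\mu^n+O(\rho^n).
$$
The same holds for $L_n$. In particular $\sum L_nz^n$ is meromorphic in $|z|<1$.

(b) Every seed has a *Conway constant* $\lambda=\lambda(x):=\lim L_n^{1/n}$. If $\lambda>1$, there are integers $d\ge0$ and $p\ge1$, and positive numbers $c_n=c_{n+p}$, such that
$$
L_n\sim c_n\,n^d\lambda^n .
$$
Moreover, the frequency $N_n(v)/L_n$ of every word converges along each residue class modulo $p$.

(c) The Conway constants of the rule are computable real numbers, and only finitely many exceed any given $\rho>1$. There is an algorithm that, given a rule and $\epsilon>0$, finds its largest constant to within $\epsilon$.

(d) Exponential growth forces zero entropy. Precisely, if $\lambda(x)>1$ and $\epsilon>0$, there are $C$ and $\theta<1$ with the following property. For each $\ell$, some list of at most $C2^{\epsilon\ell}$ words of length $\ell$ has total frequency at least $1-C\theta^\ell$ in $T^nx$ for all large $n$.

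Without context ($r=0$) this is the classical theory of morphisms; see [SS] and [CMN]. With context, Vitányi [V] showed that new growth functions appear and that the type of growth is undecidable. As far as we know, even the existence of $\lim L_n^{1/n}$ is new in this generality.

Now give each positive integer $e$ a name $\nu(e)$, a non-empty word over a finite set of digits, and put
$$
\mathrm{Say}(a_1^{e_1}\dots a_k^{e_k}):=\nu(e_1)a_1\dots\nu(e_k)a_k\qquad(a_i\ne a_{i+1}).
$$

**Corollary:** If $2|\nu(e)|+1<e$ for all large $e$, then for every non-empty string $w$ the lengths $|\mathrm{Say}^n w|$ obey the statements about $L_n$ in (a) and (b).

A **dialect** is decimal notation with the names of finitely many positive integers permuted. Dialects already show that periodic tables could not have proved the Corollary.

**The Transcendence Theorem:** Let the following nine pairs of numbers exchange names:
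$$
\begin{gathered}
1\leftrightarrow 11110000000111,\qquad 2\leftrightarrow 111100000002222222,\qquad 3\leftrightarrow 11,\qquad 4\leftrightarrow 111,\\
5\leftrightarrow 2211,\quad 6\leftrightarrow 22222,\quad 7\leftrightarrow 1000000,\quad 8\leftrightarrow 2222222,\quad 10\leftrightarrow 122222 .
\end{gathered}
$$
Then $|\mathrm{Say}^n(1)|\sim c\lambda^n$ with $c>0$, where $\lambda\approx1.2166$ is the solution greater than 1 of
$$
\sum_{k\ge1}\lambda^{-(2^k+k)}=1 .
$$
This Conway constant is transcendental.

**The Undecidability Theorem:** The set of dialects that have a Cosmological Theorem is recursively enumerable but not recursive. (The precise definition is given with the proof.)

The General Arithmetical Theorem rests on one inequality. As in [EZ], we trace the ancestors of a chunk of a string, but here the aim is to count them. Each chunk has a unique parent, the chunk of the previous day that was read to produce it. Let $M(u,v)$ be the number of children spelling $v$ of a chunk spelling $u$.

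**Lemma:** If $0<q<1$, $m\ge1$ and $|u|\ge rm+2$, then
$$
\sum_v M^m(u,v)\,q^{|v|}\le \frac{q^{|u|-rm}}{(1-q)^2}.
$$

The reason is that all the $m$-th generation descendants of a long chunk contain a common core. So lineages that stay long are scarce, whatever computation they carry, and exponential growth has to pass through finitely many short words.

In the language of Markov shifts, the graph of $M$ has no entropy at infinity. The principle that this leads to meromorphic continuation is found in Buzzi [Bu]. We argue directly, using Kleene's elimination of vertices and Berstel's argument [Be] on roots of unity. The algorithm in (c) has a precedent in Jeandel's theorem [J] on one-tape Turing machines. Transcendental growth rates for substitutions on *infinite* alphabets appear in [FGM].

## Details

*Parents and children.* Regard a circular word as a periodic two-sided infinite word. For any two-sided infinite word $y$, position $i$ produces the *block* $f(y_i\dots y_{i+r})$ of $Ty$. For a position $j$ of $Ty$, let $\sigma(j)$ be the position whose block contains $j$. Since no block is empty, $\sigma$ is onto, and
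$$
\sigma(j)\le\sigma(j+1)\le\sigma(j)+1. \tag{1}
$$
A *chunk* is an interval of positions. The *parent* of the chunk $[j,j']$ of $Ty$ is the chunk $[\sigma(j),\sigma(j')+r]$ of $y$.

The children of $[a,b]$ are therefore the chunks that begin in the block of $a$ and end in the block of $b-r$. These two blocks, and all those between them, are determined by the word on $[a,b]$. So $M(u,v)$ is well defined. A chunk has at most $F^2$ children, where $F$ is the greatest length of a block. Since each chunk has exactly one parent, counting chunks modulo the circumference gives
$$
N_{n+1}(v)=\sum_u N_n(u)M(u,v). \tag{2}
$$

*Proof of the Lemma.* Let $u$ occupy $[a,b]$ in $y$, so that $a<b-rm$. Let $\alpha$ be the last position of $T^my$ with $\sigma^m(\alpha)=a$, and let $\beta$ be the first with $\sigma^m(\beta)=b-rm$. By (1), the interval $[\alpha,\beta]$ has at least $|u|-rm$ positions.

Let $[j,j']$ be any chunk whose $m$-th ancestor is $[a,b]$. Then $\sigma^m(j)=a$, so $j\le\alpha$. By (1) and induction, the right end of its $i$-th ancestor is at most $\sigma^i(j')+ri$. Hence $\sigma^m(j')\ge b-rm$, so $j'\ge\beta$.

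Thus $[j,j']$ contains $[\alpha,\beta]$, and it is determined by the two non-negative integers $\alpha-j$ and $j'-\beta$. Summing two geometric series gives the bound. $\square$

*Proof of (a).* Given $\rho>1$, choose $q\in(0,1)$ with $q^{-r}<\rho$. Then choose $m$ so large that
$$
\kappa:=q^{-rm}(1-q)^{-2}<\rho^m .
$$
Put $\tau:=\rho^{-m}$, so that $\kappa\tau<1$. Call a non-empty word *short* if its length is at most $rm+1$, and *long* otherwise. List the short words as $u_1,\dots,u_h$.

Form a directed graph on all non-empty words, with $M^m(u,v)$ edges from $u$ to $v$. For $0\le j<m$, add a source $\star_j$ with $N_j(u)$ edges to each $u$. By (2), the number of paths with $k+1$ edges from $\star_j$ to $v$ is $N_{mk+j}(v)$. For a vertex $w$, let $W(w)$ be the sum of $q^{|u|}$ over the edges $w\to u$. It is finite, and $W(\star_j)=L_jq/(1-q)$.

Let $G_i(w,v)$ be the power series in $t$ that counts, by number of edges, the non-empty paths from $w$ to $v$ whose interior vertices are long or among $u_1,\dots,u_i$. Applying the Lemma at each interior vertex gives
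$$
[t^{k+1}]\,G_0(w,v)\le W(w)\,\kappa^k q^{-|v|}. \tag{3}
$$
So $G_0(w,v)$ has radius of convergence greater than $\tau$. Cutting a path at its interior visits to $u_i$ gives
$$
G_i(w,v)=G_{i-1}(w,v)+\frac{G_{i-1}(w,u_i)\,G_{i-1}(u_i,v)}{1-g_i},\qquad g_i:=G_{i-1}(u_i,u_i). \tag{4}
$$
Note that $g_i(0)=0$. By induction, each $G_i(w,v)$ is meromorphic in a neighborhood of the disc $|t|\le\tau$. Its poles in that disc are among the zeros there of $1-g_1,\dots,1-g_h$. These zeros form a finite set that depends neither on the seed nor on $v$. Finally,
$$
\sum_{n\ge0}N_n(v)z^n=\sum_{j=0}^{m-1}z^{j-m}\,G_h(\star_j,v)\big|_{t=z^m}. \tag{5}
$$
Subtracting the principal parts at the poles in $|z|\le1/\rho$ proves (a) for $N_n(v)$. Summing over single letters $v$ proves it for $L_n$. $\square$

*Proof of (b).* Call a power series *tame* if it has the following three properties:

- its coefficients are non-negative and its radius of convergence $R$ is positive;
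- it is meromorphic in a neighborhood of $|t|\le\tau$;
- if $R\le\tau$, every pole on $|t|=R$ is $R$ times a root of unity.

When $R\le\tau$, Pringsheim's theorem shows that $R$ itself is a pole.

By non-negativity, the radius of a sum or product of two non-zero tame series is the smaller of the two radii. Each pole on that circle comes from one of the two series, so sums and products are tame.

Let $g$ be tame, with $g(0)=0$. We claim that $1/(1-g)$ is tame. If the sum $g(\tau)$ is less than 1, then $R>\tau$, and $1/(1-g)$ also has radius greater than $\tau$. Otherwise $g(t_*)=1$ for a unique $t_*\in(0,\tau]$, and $t_*<R$, because $g$ tends to infinity at a pole. Then $|g(t)|<1$ for $|t|<t_*$. On the circle $|t|=t_*$, the equation $g(t)=1$ forces $t^k=t_*^k$ for every exponent $k$ occurring in $g$. This proves the claim.

Write $t_i$ for the number $t_*$ belonging to $g_i$, when it exists. Induction on (4) gives:

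$(*)$ Every $G_i(w,v)$ is tame. If its radius is at most $\tau$, that radius is one of $t_1,\dots,t_h$.

Let $\lambda:=\limsup L_n^{1/n}$, so that $1\le\lambda\le F$. If $\lambda=1$ we are done. Otherwise take $\rho<\lambda$. By (5) and $(*)$, the poles of $\sum L_nz^n$ on $|z|=1/\lambda$ are $1/\lambda$ times roots of unity. Let $d+1$ be their highest order. Then
$$
L_n=(c_n+o(1))\,n^d\lambda^n,
$$
where $c_n$ is periodic, non-negative and not identically zero. Since $L_n\le L_{n+1}$, we have $c_n\le\lambda c_{n+1}$. So every $c_n$ is positive.

For any word $v$ we have $N_n(v)\le L_n$. So each $G_h(\star_j,v)$ has radius at least $\lambda^{-m}$, and the poles of (5) on $|z|=1/\lambda$ are again $1/\lambda$ times roots of unity. By (a), only finitely many roots of unity occur as $v$ varies. Let $p$ be a common multiple of their orders. On each residue class modulo $p$, the quantity $N_n(v)\lambda^{-n}$ is a polynomial in $n$ plus $o(1)$. The polynomial has degree at most $d$, so $N_n(v)/L_n$ converges on that class. $\square$

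*Proof of (c).* By (5) and $(*)$, every constant greater than $\rho$ is one of the finitely many numbers $t_i^{-1/m}$. In particular there is a largest constant $\Lambda$.

The coefficients of $g_i$ are computable, since a word has finitely many children. They are $O(t'^{-k})$ for some rational $t'>t_i$. So $g_i$ is a computable, strictly increasing function on a neighborhood of $t_i$, and hence $t_i$ is a computable number.

For the algorithm, we approximate $\Lambda$ from both sides. Taking $u$ itself as the seed gives $L_{kn}\ge M^n(u,u)^k$. Therefore
$$
\Lambda\ \ge\ \Lambda':=\max\Big(1,\ \sup_{u,n}M^n(u,u)^{1/n}\Big).
$$
The coefficient of $t^k$ in $1/(1-g_i)$ is at most $M^{mk}(u_i,u_i)$. So $t_i^{-1/m}\le\Lambda'$ whenever $t_i$ exists, for any choice of $\rho$. It follows that $\Lambda=\Lambda'$.

For the other side, let $D_n$ be the largest size of a set $(\sigma^n)^{-1}(a)$, over all $y$ and $a$. The $n$-th ancestor of each position in this set begins at $a$ and lies in $[a,a+rn]$. So the size depends only on $y_a\dots y_{a+rn}$, and $D_n$ is computable. Since $L_{kn}\le L_0D_n^k$, we have $\Lambda\le D_n^{1/n}$.

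Now take any $\rho>\Lambda$. Then no $t_i$ exists, since it would satisfy $\rho\le t_i^{-1/m}\le\Lambda$. So all the series $G_h(u_i,v)$ converge at $\tau$. Also
$$
G_h(\star_j,v)=G_0(\star_j,v)+\sum_iG_0(\star_j,u_i)\,G_h(u_i,v).
$$
Evaluate this at $\tau$ for single letters $v$, using (3) and $W(\star_j)\le F^m|x|/(1-q)$. We get $|T^nx|\le C|x|\rho^n$, with $C$ independent of both $x$ and $n$. Seeds of length $rn+1$ then give $D_n\le C(rn+1)\rho^n$. Hence $\inf_nD_n^{1/n}=\Lambda$.

The algorithm lists the lower bounds and the upper bounds until two of them differ by less than $\epsilon$. $\square$

*Proof of (d).* Here $F\ge2$. Fix $1<\rho<\lambda$, and fix $\delta>0$ with $F^{2\delta}\le2^\epsilon$. In the proof of (a), take $q$ so close to 1 that also $\theta:=q^{-1}(\rho/\lambda)^\delta<1$.

Put $k:=\lceil\delta\ell/m\rceil$. List the words of length $\ell$ that can be reached from a short word by at most $k$ edges. There are at most $2hF^{2mk}=O(2^{\epsilon\ell})$ of them.

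Suppose a chunk of length $\ell$ on day $n\ge mk$ spells an unlisted word. Then its ancestors $m,2m,\dots,km$ days earlier are all long. By the Lemma, the number of such chunks is at most
$$
q^{-\ell}\kappa^k\sum_uN_{n-mk}(u)q^{|u|}\ \le\ q^{-\ell}\rho^{mk}L_{n-mk}/(1-q).
$$
By (b), $L_{n-mk}=O(\lambda^{-mk}L_n)$, uniformly in $n$ and $k$. So this number is $O(\theta^\ell L_n)$. $\square$

*Proof of the Corollary.* A run of $\mathrm{Say}\,w$ contains at most one of the copied digits $a_i$, because $a_i\ne a_{i+1}$. So its length is at most $2\max_i|\nu(e_i)|+1$. Choose $B$ such that
$$
2|\nu(e)|+1\le\max(B,e-1)\quad\text{for all } e. \tag{6}
$$
Call a string *settled* if all its runs have length at most $B$. Settled strings stay settled. In any other string, the maximal run length drops every day until the string is settled.

Take as letters the runs of length at most $B$, together with an end marker. Rewrite the $i$-th run of $w$ as the list of those runs of $\mathrm{Say}\,w$ that begin inside its *description* $\nu(e_i)a_i$. This list is non-empty, since the run containing $a_i$ begins there. It is determined by the $i$-th run and its two neighbors. So Say acts on settled strings as a rule (define $f$ arbitrarily on triples that cannot occur).

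The number of digits is a combination of the counts of the run letters, with weights between 1 and $B$. The Corollary now follows from (a) and (b). $\square$

*Proof of the Transcendence Theorem.* Put $S:=1^40^7$. In this dialect, runs are described as follows:
$$
\begin{array}{llll}
1^3\to1^3,&1^4\to1^4,&1^5\to2^2\,1^3,&1\to S\,1^4,\\
2^6\to2^6,&2^8\to2^8,&2^{10}\to1\,2^6,&2^2\to S\,2^8,
\end{array}
\qquad 0^7\to1\,0^7 .
$$
A *counter* is a row of cells followed by $0^7$. The cells are numbered $1,2,\dots$ from the right, and each has a value $v\in\{0,1,2\}$. An odd cell is the run $1^{3+v}$, and an even cell is the run $2^{6+2v}$. Thus $S$ is a counter with one cell, of value 1.

By the table, a cell of value 0 or 1 reproduces itself. A cell of value 2 resets to 0 and emits a *carry*, $2^2$ or $1$, which raises the value of its left neighbor by one. The run $0^7$ sends a carry to cell 1 every day.

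A carry from the leftmost cell has no neighbor to join. It stands alone for one day, and then becomes a new cell of value 1, preceded by a newborn copy of $S$. For example,
$$
1^40^7\ \to\ 1^50^7\ \to\ 2^21^40^7\ \to\ S\cdot2^81^50^7 .
$$
Counters never interact, since each ends with 0 and begins with a non-zero digit.

We claim that cell $k$ has value 2 exactly at the ages $j2^k+k-2$, for $j\ge1$. For $k=1$ these are the odd ages, as they should be. If the claim holds for cell $k$, its carries arrive at the ages $j2^k+k-1$. The first one becomes cell $k+1$, of value 1, at age $2^k+k$, which is before the second one arrives. So cell $k+1$ has value 2 exactly on the arrival of the even-numbered carries. This is the claim for $k+1$.

Hence a counter gives birth exactly at the ages $2^k+k$, for $k\ge1$. Put $b(z):=\sum_{k\ge1}z^{2^k+k}$. Let $\ell_n$ be the length of a counter at age $n$, including a lone carry if there is one, so that $0<\ell_n=O(n+1)$. Then
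$$
\sum_n|\mathrm{Say}^nS|\,z^n=\frac{\sum_n\ell_nz^n}{1-b(z)} .
$$
The exponents 3 and 11 of $b$ are coprime. So the only zero of $1-b$ in $|z|\le1/\lambda$ is the simple zero at $1/\lambda$, where the numerator is positive. Hence $|\mathrm{Say}^nS|\sim c'\lambda^n$ with $c'>0$. Also $\mathrm{Say}^{n+1}(1)=(\mathrm{Say}^nS)\,1^4$.

Corvaja and Zannier [CZ, Corollary 5] proved that $\sum_k\alpha^{n_k}$ is transcendental whenever $\alpha\in(0,1)$ is algebraic and the increasing positive integers $n_k$ satisfy $\liminf n_{k+1}/n_k>1$. Since $b(1/\lambda)=1$, the number $\lambda$ is not algebraic. $\square$

*Proof of the Undecidability Theorem.* Following Conway, call a cut $X.Y$ of a string a *split* if, for all $n\ge0$, the last digit of $\mathrm{Say}^nX$ differs from the first digit of $\mathrm{Say}^nY$. The former is always the last digit of $X$. The pieces between splits evolve independently.

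A dialect *has a Cosmological Theorem* if there are $N$ and $K$ such that, for every settled $w$, the splits of $\mathrm{Say}^Nw$ cut it into pieces of length at most $K$. This does not depend on the choice of $B$ in (6), because strings with bounded runs settle in bounded time.

For enumerability we adapt the stabilization test of [LS]. Let $\Phi_n(Y)$ be the set of first digits of $Y,\mathrm{Say}\,Y,\dots,\mathrm{Say}^nY$. By locality, it depends only on a prefix of $Y$ whose length is computable from $n$. So the condition
$$
\Phi_{n+1}(Y)=\Phi_n(Y)\quad\text{for all settled } Y \tag{7}
$$
is a finite check. If it holds, applying it to the successors of $Y$ shows that no new first digit ever appears after day $n$. Then $X.Y$ is a split exactly when the last digit of $X$ is not in $\Phi_n(Y)$, which is a local condition. The Cosmological Theorem with given $N$ and $K$ now concerns only chunks of bounded length and their ancestors, so it too is a finite check.

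Conversely, suppose the theorem holds with $N$ and $K$. The first piece of a string determines the first piece of its successor. From day $N$ on, there are fewer than $10^{K+1}$ possible first pieces. So (7) holds with $n=N+10^{K+1}$. A search through all triples $(n,N,K)$ therefore halts exactly for the dialects with a Cosmological Theorem.

For undecidability, let $\phi$ be a partial map from $\{1,\dots,k\}^2$ to $\{1,\dots,k\}$. It acts on words by
$$
s_1\dots s_n\ \mapsto\ \phi(s_1,s_2)\dots\phi(s_{n-1},s_n),
$$
provided all these terms are defined. Call $\phi$ *mortal* if, for some $n$, the iterate $\phi^n$ is undefined on every word of length $n+1$. Mortality is undecidable. This is Kari's theorem [K] on nilpotency of one-way cellular automata with a spreading state (see also [JK]), with "undefined" as the spreading state.

By doubling the alphabet, we may assume that each $s$ has a color $c(s)\in\{1,2\}$, that $\phi(s,s')$ is defined only when the colors differ, and that it then has the color of $s$. This does not affect mortality.

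Put $H:=2k^2$, $U:=2H$ and $E:=U(k+1)^2$. For $0\le s,s'\le k$ and $0\le\gamma<U$, write
$$
\langle s,s',\gamma\rangle:=U\big((k+1)s+s'\big)+\gamma .
$$
Call this number *working* if $s,s'\ge1$ and $\phi(s,s')$ is defined, and call $\phi(s,s')$ its *value*. There are at most $k^2U=H^2$ working numbers, so we can give each its own pair $(\alpha,\beta)$ with $0\le\alpha,\beta<H$. If its value is $s$, with color $c$ and opposite color $\bar c$, give it the name
$$
\bar c^{\;Us+\alpha}\;c^{\;U(k+1)s+\beta}.
$$
These names are distinct and contain no zero. The working numbers, and the lengths of their names, are less than $E$.

Put $B:=2E+1$, and name every other $e\le B$ by the decimal numeral of $10e$. Numbers above $B$ whose names have been taken receive the unused names of numbers up to $B$. This is a dialect, computable from $\phi$, and it satisfies (6). We show that it has a Cosmological Theorem exactly when $\phi$ is mortal.

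Call a run *proper* if its length is working and its digit is the color of its value. Take two adjacent proper runs, with values $s$ and $s'$. On the next day the end of the first description merges with the start of the second. They form a run with digit $c(s)$ and length
$$
U(k+1)s+\beta+1+Us'+\alpha'=\langle s,s',\beta+1+\alpha'\rangle . \tag{8}
$$
So the cut between adjacent proper runs is not a split. The new run has working length exactly when $\phi(s,s')$ is defined, and it is then proper, with that value. Successive pairs of proper runs give adjacent new runs.

Suppose $\phi$ is not mortal. Given $N$ and $K$, choose a word $s_1\dots s_{N+K+2}$ on which $\phi^{N+1}$ is defined. Let the $i$-th run of $w$ have digit $c(s_i)$ and length $\langle s_i,s_{i+1},0\rangle$, for $i\le N+K+1$. By (8), $\mathrm{Say}^Nw$ contains $K+1$ consecutive proper runs, with no split among them. So there is no Cosmological Theorem.

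Suppose instead that $\phi^n$ is undefined on all words of length $n+1$. Let $w$ be settled, and let $Z_{n+1}$ be a maximal zero-free factor of $\mathrm{Say}^{n+1}w$. For $j=n,\dots,0$, let $Z_j$ consist of those runs of $\mathrm{Say}^jw$ whose descriptions lie inside $Z_{j+1}$. These descriptions contain no zero. So $Z_j$ is zero-free, and all its runs have working lengths. It has at least $|Z_{j+1}|/(E+1)-2$ runs.

For $j<n$, the runs of $Z_j$ are proper. Indeed, a run with the wrong digit would leave in $Z_{j+1}$ a whole run of length $\langle s,0,\beta\rangle$, which is not working. By (8), $\phi$ can then be applied $n$ times to the values of any $n+1$ consecutive runs of $Z_0$. So $Z_0$ has at most $n$ runs, and $|Z_{n+1}|$ is at most a constant $K_0$ independent of $w$.

No name begins with 0, so there is a split wherever 0 is followed by a non-zero digit. The Cosmological Theorem therefore holds with $N=n+1$ and $K=K_0+B$. $\square$

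## On A Priori Trivial Constants: The Growth Law Outlives the Periodic Table

Ekhad and Zeilberger call a statement *a priori trivial* if it is known in advance to reduce to a finite computation. They call it *a posteriori trivial* if it is proved by a program that happens to halt. Their own proof was of the second kind.

The Undecidability Theorem shows that, across dialects, this cannot be improved. A single program proves the Cosmological Theorem for every dialect in which it is true. But no computable function of the dialect bounds both $N$ and $K$, since such a bound would decide the question. By contrast, the program in (c) halts for every rule, so approximating the largest Conway constant is a priori trivial. This does not conflict with [V], because an approximation does not decide whether a constant equals 1.

Our theorem has limits. It does not give the value of Conway's own constant, or the fact that all his non-trivial seeds share it. For those one still needs his table. It gives no finer asymptotics for seeds with $\lambda=1$, and it says nothing about rules that erase, for which (1) fails. We also do not know which computable numbers are Conway constants. Is $\pi$ one of them?
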